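# A short proof of half-integrality for Karzanov's path packing problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that any three distinct, pairwise intersecting maximal stable sets of a demand graph have equal pairwise intersections. We prove that every inner Eulerian network then has a half-integral maximum multiflow, and that this multiflow can also be taken to be a least-size solution of the associated "weak" problem. This is the main theorem of Vanetik's paper *On fractionality of the path packing problem*. The proof uses only basic linear programming and Menger's theorem.

## 1. Introduction

Let $G$ be an undirected multigraph, $T$ a set of its nodes called *terminals*, and $H=(T,S)$ a demand graph. A *multiflow* $f$ gives nonnegative weights to paths joining distinct terminals, with total weight at most 1 on each edge. Its *size* $|f|$ is the sum of the weights. It is *simple* if no path has a terminal in its interior.

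An *anticlique* is a maximal stable set of $H$. We assume Karzanov's condition:

> **(K)** Any three distinct, pairwise intersecting anticliques $A,B,C$ satisfy $A\cap B=A\cap C=B\cap C$.

The *$S$-problem* is to maximize the total weight $f[S]$ of the paths whose end-pair is in $S$. For distinct terminals put $\omega(s,t)=1$, $\frac12$ or $0$ according as $s,t$ lie together in no anticlique, in exactly one, or in several. The *$W$-problem* is to maximize $\sum_P f(P)\,\omega(\text{ends of }P)$.

**Theorem 1.** *Assume (K), and let every node outside $T$ have even degree. Then some half-integral multiflow solves the $W$-problem, has least size among all its solutions, and solves the $S$-problem. The same holds if all three optimizations are restricted to simple multiflows. Without the degree assumption, these statements hold with "quarter-integral" in place of "half-integral".*

Halves are needed. If $H$ consists of two disjoint triangles $s_1s_2s_3$ and $t_1t_2t_3$, the star with leaves $s_1,s_2,s_3,t_1$ has $S$-optimum $3/2$.

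### Previous work

Karzanov [5] showed that (K) is necessary for bounded denominators in the $S$-problem, and conjectured that denominator 4 then suffices.

Theorem 1 is stated by Vanetik [10, Theorems 4.1 and 5.2, Corollary 5.3]. Her argument uses the Lovász–Cherkassky theorem, the augmenting sequences of Karzanov and Lomonosov, Lomonosov's triangle theorem, a max–min theorem on expansions, and her earlier common-solution theorem [9]. It begins by doubling edges to reduce to quarter-integral solutions. I could not verify that step, since doubling does not reduce an odd denominator.

Hirai [3, 4] proved $1/12$-integrality for Eulerian networks by fractional splitting-off with potential updates. His 45-page paper [4] covers a larger class of weights. I know of no other argument that reaches the constant in Theorem 1.

### What is new

The contribution is a self-contained proof that assumes none of these results. Its core is one induction with three cases (Section 5). The two new ingredients are as follows.

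- In the main case, some split of a node loses either nothing or exactly $\frac12$, and a loss has a prescribed form (Lemma 6).
- The loss can be recovered by moving two half-paths to that node and switching them. To make the two half-paths fit, we split certain other nodes *differently in the two copies of the doubled graph* (Proposition 5(b)).

A polyhedral argument (Section 6) then handles the size and the $S$-problem, and reproves the fractional common-solution theorem.

Several ideas are borrowed, and are proved again here. Discrete potentials are due to Karzanov [5, 6], and the retraction in Lemma 2 to Dress [1]. The optimality test in Lemma 2, and the splitting and freezing of corners, follow Hirai [3, 4]. Splitting at a loss of $\frac12$ is Vanetik's plan [10]. Lemma 4 is an easy instance of locking [7]. The chain argument in Section 6 comes from fractional matroid matching [2, 8].

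## 2. Potentials

### Labels

Call two terminals equivalent if they are equal or lie together in two anticliques. By (K), equivalent terminals lie in the same anticliques, so this is an equivalence relation. Its classes are *labels*, and we regard anticliques as sets of labels. Two labels are *opposite* if no anticlique contains both. We have:

- **(K1)** Two distinct anticliques share at most one label.
- **(K2)** Three pairwise intersecting anticliques share a label.
- **(K3)** A label outside an anticlique $A$ is opposite to all but at most one of the labels in $A$.

For (K3), suppose $w\notin A$ shares anticliques $B,C$ with distinct $u,v\in A$. Then $A\cap B=\{u\}$ and $A\cap C=\{v\}$, contradicting (K2).

Add a private dummy label to each anticlique, and add one new anticlique consisting of two dummy labels. Properties (K1)–(K3) persist. Now every anticlique has at least two labels, and every label has an opposite.

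Let $\Gamma$ be the poset consisting of a least element $O$, the anticliques, and the labels, with $A<t$ when $t\in A$. These elements have rank $r=0,1,2$ respectively. By (K1), any two elements have a meet. Each interval $[O,q]$ is a modular lattice with rank function $r$. Two elements are *compatible* if they have a common upper bound. Put
$$d(p,q)=r(p)+r(q)-2r(p\wedge q).$$

Modularity of $[O,q]$ gives $r(p\wedge q)+r(q\wedge s)\le r(q)+r(p\wedge q\wedge s)$. Hence $d$ is a metric, and if $q$ is *between* $p$ and $s$, meaning $d(p,q)+d(q,s)=d(p,s)$, then $q\ge p\wedge s$.

A label $v$ is at distance 2 from $O$, at distance 1 from the anticliques containing it, and at distance 3 from the other anticliques. On labels of terminals $d=4\omega$, and the pairs in $S$ are those with opposite labels.

### Networks and duality

A *network* is a multigraph, with loops allowed, whose terminals carry labels $\ell(s)$. The other nodes are *inner*. The network is *Eulerian* if all inner degrees are even. We write $2G$ for $G$ with every edge doubled.

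A *flow* is a simple multiflow. A path from $s$ to $t$ has value $d(\ell(s),\ell(t))$, and $\nu(G)$ is the maximum total value of a flow. Cutting a path at a terminal does not decrease its value, so $\nu$ is four times the $W$-optimum. We may use trails in place of paths, since they can be shortcut.

A *potential* is a map $\rho:V(G)\to\Gamma$ that sends each terminal to its label. It gives an edge $e=ab$ the *length* $d(\rho(a),\rho(b))$. Its *cost* $c(\rho)$ is the total length of the edges, weighted by capacities if these are present. Potentials are ordered pointwise. We also write
$$\rho(e)=\rho(a)\wedge\rho(b).$$

**Lemma 2.** *For arbitrary nonnegative capacities, $\nu(G)=\min_\rho c(\rho)$. A potential $\rho$ is optimal if no potential $\tau\le\rho$ or $\tau\ge\rho$ is cheaper.*

*Proof.* Let $Q$ be the set of vectors $z$, indexed by labels, with $z_u+z_v\ge d(u,v)$ for all $u,v$. We use the maximum norm. For $p\in\Gamma$, the vector $\hat p=d(p,\cdot)$ is a minimal element of $Q$, because for each label $v$ there is a label $w$ with $p$ between $v$ and $w$. Also $\|\hat p-\hat q\|\le d(p,q)$.

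For $t\in A$ consider the triangle of points
$$z=(1-a)\hat O+(a-b)\hat A+b\hat t,\qquad 0\le b\le a\le1. \tag{1}$$
The number $2-z_w$ equals

- $a+b$ if $w=t$;
- $a-b$ if $w\in A\setminus\{t\}$;
- $-(a+b)$ if $w$ is opposite to $t$;
- $-(a-b)$ otherwise.

Every minimal $z\in Q$ has this form. Indeed, let $t,v$ index the two largest of the numbers $2-z_w$, and let $\alpha\ge\beta$ be their positive parts. If $\beta>0$, some anticlique $A$ contains $t$ and $v$. Otherwise take any $A\ni t$. In both cases $\alpha+\beta\le2$. The inequalities of $Q$ and (K3) show that $z$ dominates the point (1) with $a+b=\alpha$ and $a-b=\beta$. By minimality it equals that point.

For each label $u$ in turn, replace $z_u$ by $\max\{0,\max_{v\ne u}(d(u,v)-z_v)\}$. This defines a piecewise linear, nonexpansive retraction of $Q$ onto its minimal elements.

Take $\theta$ uniformly from $(0,1)$. Given $z\in Q$, retract it to a point (1), and let $[z]_\theta$ be $t$, $A$ or $O$ according as $\theta<b$, $b\le\theta<a$ or $a\le\theta$. The coordinates listed above show that this is well defined. It is nonincreasing in $\theta$, and $[\hat p]_\theta=p$. Moreover,
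$$\mathbb E\,d([z]_\theta,[z']_\theta)\le\|z-z'\|. \tag{2}$$
Within one triangle both sides equal $|a-a'|+|b-b'|$. In general, retract the segment $zz'$ and divide its image into pieces that each lie in one triangle.

Clearly $\nu\le c(\rho)$ for every $\rho$. Linear programming duality gives edge lengths of total cost $\nu$ with $\operatorname{dist}(s,t)\ge d(\ell(s),\ell(t))$ for all terminals $s,t$. Put
$$z(x)_v=\min_{s\in T}\bigl(d(v,\ell(s))+\operatorname{dist}(s,x)\bigr),$$
using $\hat O$ on components without terminals. Then $z(x)\in Q$, we have $z(s)=\widehat{\ell(s)}$ at terminals, and $\|z(x)-z(y)\|\le\operatorname{dist}(x,y)$. By (2), some potential $[z(\cdot)]_\theta$ costs at most $\nu$.

Finally, suppose $c(\sigma)<c(\rho)$, and put $z(x)=\frac89\widehat{\rho(x)}+\frac19\widehat{\sigma(x)}$. By (2), some $[z(\cdot)]_\theta$ is cheaper than $\rho$. Since $\|z(x)-\widehat{\rho(x)}\|\le\frac49$, inequality (2) also shows that $[z(x)]_\theta=\rho(x)$ on an interval of length greater than $\frac12$. This interval contains $\theta=\frac12$. So every $[z(\cdot)]_\theta$ is comparable with $\rho$. ∎

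We use five elementary facts.

**Geodesics.** Fix an optimal $\rho$. A trail is *geodesic* if its length equals the distance between the images of its ends. A flow is optimal exactly when its paths are geodesic and it saturates all edges of positive length. In an Eulerian network, an integral optimal flow therefore extends to a *geodesic decomposition*: a partition of all edges into geodesic trails between terminals and closed trails of length 0, none passing through a terminal.

**Parity.** Since $d(p,q)\equiv r(p)+r(q)\pmod2$, all potentials of an Eulerian network have even cost.

**Submodularity.** On a product of intervals $[O,p_0]\times[O,q_0]$, the function $r(p\wedge q)$ is supermodular. This follows from modularity of $r$ and from $(p\wedge q)\vee(p'\wedge q')\le(p\vee p')\wedge(q\vee q')$. Hence $c$ is submodular on the lattice of all maps $\tau\le\rho$.

**Subdivision.** Subdividing edges does not change $\nu$. So under an optimal potential $\rho$, a subdivided edge $e$ is geodesic, and its subdividing nodes lie at points $\ge\rho(e)$. Conversely, placing them at $\rho(e)$ preserves optimality.

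**Degree reduction.** An inner node with edge-ends $1,\dots,2k$, where $k\ge3$, can be replaced by nodes $v_{ij}=v_{ji}$ $(i\ne j)$ of degree 4. Prolong edge $i$ by a path through all the $v_{ij}$, and join the last nodes of these $2k$ paths in pairs. A flow path using edges $i,j$ can turn at $v_{ij}$. So $\nu$ is unchanged, and an optimal potential stays optimal when extended as a constant. Contraction maps flows back.

To *split* an inner node of degree 4, divide its edge-ends into two pairs, give each pair its own node, and suppress these two nodes. Any circle left without nodes is discarded.

## 3. Corners

Fix an optimal potential $\rho$. A *corner* is an inner node that $\rho$ sends to a label. An edge $e$ *escapes* an element $m\in\Gamma$ if $\tau(e)\not\le m$ for every optimal $\tau\le\rho$.

**Lemma 3.** *In an Eulerian network, a corner $x$ of degree 4 can be split without changing $\nu$, so that $\rho$ stays optimal. If a given edge $e$ escapes $m$, the split can be chosen so that the edge containing $e$ still escapes $m$.*

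*Proof.* If no edge is given, put $F=c$. Otherwise subdivide $e$ by a node $y$ placed at $\rho(e)$, and put
$$F(\tau)=c(\tau)+2\cdot\mathbf 1[\tau(y)\not\le m].$$
On the potentials $\tau\le\rho$, the function $F$ is even, submodular, and minimized at $\rho$.

It suffices to divide $x$ into two nodes of degree 2 so that $\rho$ still minimizes $F$. Then no $\tau\le\rho$ is cheaper than $\rho$. No $\tau\ge\rho$ is cheaper either, since it keeps the two new nodes together. So $\rho$ is optimal by Lemma 2. Every optimal $\tau\le\rho$ has $\tau(y)\not\le m$, and the escape property follows from the subdivision fact.

Let $t=\rho(x)$. Detach the four edge-ends at $x$ and place them at $\mathbf p=(p_0,p_1,p_2,p_3)\in[O,t]^4$. Let $\phi(\mathbf p)$ be the minimum of $F-F(\rho)$ over the positions $\le\rho$ of the other inner nodes. Then $\phi$ is submodular. Moving all four ends to a point $q\le t$ shows that
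$$\phi(\mathbf p)\ge-\sum_i d(p_i,q). \tag{3}$$

Suppose all three splits fail. Each then has a *witness*: a vector that takes one value on each of its two pairs and has $\phi<0$. By parity, $\phi\le-2$ at a witness. By (3), its two values differ.

*Case 1: $\phi(A,A,A,A)=0$ for some anticlique $A<t$.* By submodularity, the meet or the join of a witness with $(A,A,A,A)$ is again a witness. So we may assume each witness has value set $\{O,A\}$ or $\{A,t\}$. Two of the three have the same value set. Their meet and their join each differ from a constant vector in one coordinate, by distance 1. Submodularity and (3) give $-4\ge-2$, a contradiction.

*Case 2: there is no such $A$.* If the two values of a witness were at distance 1, moving two ends would put us in Case 1. So each value set is $\{O,t\}$ or a pair of anticliques. If two witnesses used different pairs of anticliques, their meet and join would again give $-4\ge-2$. So at most one pair of anticliques occurs, and two witnesses have the same value set $\{p,q\}$. After renumbering, the witnesses are
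$$(p,p,q,q),\qquad(p,q,p,q),\qquad(a,b,b,a),$$
where $p\wedge q=O$, $p\vee q=t$, and $b$ is between $p$ and $q$. Three applications of submodularity give
$$
\begin{aligned}
-6&\ge\phi(p,O,O,q)+\phi(p,t,t,q)+\phi(a,b,b,a)\\
&\ge\phi(p\wedge a,O,O,q\wedge a)+\phi(p,b,b,q)+\phi(p\vee a,t,t,q\vee a).
\end{aligned}
$$
By (3), the last three terms are at least $-r(a)$, $-2$ and $r(a)-2$. Thus $-6\ge-4$, a contradiction. ∎

For the next lemma, let $R$ be a set of nodes of even degree, and colour the edges of its boundary. A *routing* pairs up the edge-ends at each node of $R$. It partitions the edges meeting $R$ into closed trails and trails that begin and end with boundary edges. It is *proper* if the two boundary edges of each such trail have different colours.

**Lemma 4.** *Orient the edges meeting $R$ so that indegree equals outdegree throughout $R$, except possibly at one node $y$. If a proper routing exists, then there is one in which every pair at a node other than $y$ consists of an incoming and an outgoing end.*

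*Proof.* If a node other than $y$ violates this, it has both an in–in pair and an out–out pair. There are two ways to replace them by two in–out pairs.

If the old pairs lie on one trail, choose the way that reverses the segment between them. If they lie on two trails and one is closed, either way merges the trails. Otherwise the trails have end colours $a\ne b$ and $c\ne d$, and one of the pairings $ac\,|\,bd$ and $ad\,|\,bc$ is proper. Repeat until no violation remains. ∎

Let $G/\rho$ be the network in which each corner $x$ is declared a terminal with label $\rho(x)$. The potential $\rho$ is also optimal there.

**Proposition 5.** *Let $\rho$ be an optimal potential of a network $G$, not necessarily Eulerian. Suppose $G/\rho$ has a half-integral optimal flow.*

*(a) Then $2G$ has an integral optimal flow.*

*(b) Suppose also that all inner degrees are 4, that $\rho$ is a minimal optimal potential, and that $\rho(e_1),\rho(e_2)$ are incompatible for two edges $e_1,e_2$. Then this flow can be chosen to contain trails $P_1,P_2$ through copies of $e_1,e_2$ such that $m_1,m_2$ are incompatible, where $m_i$ is the meet of the end labels of $P_i$.*

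*Proof.* Let $U$ be the set of inner nodes that are not corners.

**Step 1: remove the corners.** For (a), reduce the degrees of the corners of $2G$ and remove all corners by Lemma 3, suppressing those of degree 2 and deleting isolated ones. Call the result $N$.

For (b), note the following. If $p,q$ are incompatible, the elements below $p$ that are compatible with $q$ have a greatest member, denoted $p|q$, and $p|q<p$. Otherwise $p$ is a label lying in two anticliques that are both compatible with $q$. Then (K1) gives $q=p$ if $q$ is a label, and (K2) gives $p\in q$ if $q$ is an anticlique. Both contradict incompatibility.

By minimality of $\rho$, an edge $e$ escapes every element strictly below $\rho(e)$. Apply Lemma 3 separately to two copies of $G$.

- In the first copy, split all corners so that the edge $e_1'$ containing $e_1$ escapes $\rho(e_1)|\rho(e_2)$. Then $m_1:=\rho(e_1')\le\rho(e_1)$ is incompatible with $\rho(e_2)$.
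- In the second copy, split all corners so that the edge $e_2'$ containing $e_2$ escapes $\rho(e_2)|m_1$. Then $m_2:=\rho(e_2')\le\rho(e_2)$ is incompatible with $m_1$.

Let $N$ be the union of the two resulting edge sets on their common node set. A potential that is optimal in $N$ is optimal in both copies. So the *marked* edges $e_1',e_2'$ escape $O$ in $N$.

In both (a) and (b), $N$ has inner node set $U$, the potential $\rho$ is optimal in $N$, and $\nu(N)=\nu(2G)$. The edges of $N$ represent edge-disjoint geodesic trails of $2G$ whose interior nodes are corners.

**Step 2: reroute inside each anticlique.** By hypothesis, $M=2(G/\rho)$ has a geodesic decomposition $\mathcal D$. The networks $M$ and $N$ have the same edge-ends at $U$.

Fix an anticlique $A$ and put $R=\rho^{-1}(A)$. The edges inside $R$ are the same in $M$ and $N$, and the boundary edges correspond. Call a boundary edge a *source* if, in $N$, it ends at a terminal with label in $A$. Otherwise call it an *exit*.

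If a marked edge $e_i'$ meets $R$, then $m_i=A$, and the edge is a source or lies inside $R$. Subdivide it, in both networks, by a node $y$ added to $R$. There is at most one such $y$, since $m_1\ne m_2$.

Consider moving a set $Z\subseteq R$ from $A$ to $O$ in $N$. The cost changes by
$$\#\{\text{edges from }Z\text{ to }R\setminus Z\}+\#\{\text{sources at }Z\}-\#\{\text{exits at }Z\}.$$
This number is nonnegative. If $y\in Z$, it is at least 2, by the escape property and parity. By Menger's theorem there are edge-disjoint paths through $R$, each starting with a source, of which one ends with each exit and two end at $y$, if $y$ is present. The remaining edges meeting $R$ form closed trails and source-to-source trails. Orient all these paths and trails. Then every exit points out of $R$, both edges at $y$ point into $y$, and all other nodes of $R$ are balanced.

For each boundary edge, follow its trail of $\mathcal D$ away from $R$ to a terminal of $M$, with label $w$ say. This tail is geodesic, so it does not return to $R$. If $w\in A$, give the edge colour $w$. Otherwise colour it by the label in $A$ that is not opposite to $w$, or by an extra colour if there is none. This is well defined by (K3).

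Two tails joined through $R$ form a geodesic exactly when their labels are distinct members of $A$, or one label is in $A$ and the other is opposite to it. Hence $\mathcal D$ induces a proper routing. Conversely, two tails of different colours form a geodesic if one of them leaves through a source.

Apply Lemma 4. Every resulting open trail starts with a source, so the new decomposition of $M$ is still geodesic. It satisfies:

> $(\ast)$ Each exit is joined through $R$ to a source, and the trail through $y$ joins two sources.

For the last clause, note that this trail changes direction exactly once, so it cannot be closed. No pairing outside $R$ has changed. We can therefore arrange $(\ast)$ for all anticliques, one after another.

**Step 3: return to $N$.** Use the pairings of $\mathcal D$ at $U$ to decompose $N$. We claim that this decomposition is geodesic.

Consider an edge $ab$ of $N$ with $a\in U$ whose trail in $2G$ begins by entering a corner, at label $t$ say. If $b$ is a terminal with label $t$, the corresponding trail of $\mathcal D$ keeps its length and end label.

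Otherwise $t$ lies strictly between $\rho(a)$ and $\rho(b)$. The formula for $d$ then forces $A=\rho(a)$ and $A'=\rho(b)\wedge t$ to be distinct anticliques containing $t$. So the edge is an exit for $A$, of colour $t$. By $(\ast)$, its trail continues from $a$ through $\rho^{-1}(A)$ to a terminal with label $v\in A\setminus\{t\}$. The node $b$ is either a terminal with label $v'\in A'\setminus\{t\}$, or lies at $A'$ and is joined to such a terminal in the same way. The whole trail has length 4, and $v,v'$ are opposite by (K3). It is therefore geodesic.

This proves the claim, and (a) follows. In (b), a marked edge either joins two terminals or lies, by $(\ast)$, on a trail joining distinct labels of the anticlique $m_i$. In either case the end labels have meet $m_i$. ∎

## 4. Choosing a split

**Lemma 6.** *Let $x$ be an inner node of an Eulerian network $G$, with no loops and with four edges numbered $0,1,2,3$. Suppose an optimal flow $f$ saturates neither edge 0 nor edge 1, and all its paths through $x$ have opposite end labels. Then one of the splits $01|23$ and $02|13$ gives a network $G'$, with new edges $e_1,e_2$, such that either*

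- *$\nu(G')=\nu(G)$; or*
- *$\nu(G')=\nu(G)-2$, and $\rho(e_1),\rho(e_2)$ are incompatible for every optimal potential $\rho$ of $G'$.*

*Proof.* Cut the paths of $f$ at $x$. Let $z_i(v)$ be the weight of the pieces that leave $x$ along edge $i$ and end at label $v$. Put
$$\chi_i(p)=\sum_v z_i(v)\bigl(2-d(v,p)\bigr),\qquad\chi_{ij}=\chi_i+\chi_j.$$
Opposite labels are at distance 4, so $\sum_i\chi_i(p)\le0$ for every $p$.

Let $\rho$ be optimal after the split $01|23$, and put $p=\rho(e_1)$, $q=\rho(e_2)$. Adding up the lengths of the pieces and of the uncut paths gives
$$\nu(G')\ge\nu(G)-\chi_{01}(p)-\chi_{23}(q).$$
The loss $\nu(G)-\nu(G')$ is even. If it is at least 4, one of the two subtracted terms is at least 2, and we may replace the other point by $O$. So if both splits fail the conclusion, there are *compatible* pairs $p,q$ and $p',q'$ with
$$\chi_{01}(p)+\chi_{23}(q)\ge2,\qquad\chi_{02}(p')+\chi_{13}(q')\ge2. \tag{4}$$

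Put $\delta(v)=\frac12(d(v,q)-d(v,p))$ and $\delta_i=\sum_vz_i(v)\delta(v)$. Define $\delta'$ in the same way from $p',q'$. From (4) and $\sum_i\chi_i\le0$ we get
$$\delta_0+\delta_1\ge1,\quad\delta_2+\delta_3\le-1,\quad\delta'_0+\delta'_2\ge1,\quad\delta'_1+\delta'_3\le-1. \tag{5}$$
Compatible elements are at distance at most 2. As edge 0 is unsaturated, (5) forces $d(p,q)=d(p',q')=2$.

Per unit weight, a path contributes an even integer at most 2 to the first sum in (4). It contributes 2 only if it crosses the split and its end labels $v,w$ make $v,p,q,w$ a geodesic sequence. Such paths must have total weight at least 1. The same holds for the second sum. The total weight through $x$ is less than 2, so some path contributes 2 to both sums.

This path uses edges $0,3$ or edges $1,2$. By the symmetry $0\leftrightarrow1$, $2\leftrightarrow3$, assume it reaches $v$ through edge 0 and $w$ through edge 3. Each of $(p,q)$ and $(p',q')$ then has one of the following forms. The function $\delta$ vanishes on labels not listed.

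| Pair | $\delta=1$ on | $\delta=-1$ on |
|---|---|---|
| $(v,O)$ | $v$ | labels opposite to $v$ |
| $(A,B)$ with $v\in A$, $w\in B$, $A\cap B=\{t\}$ | $A\setminus\{t\}$ | $B\setminus\{t\}$ |
| $(O,w)$ | labels opposite to $w$ | $w$ |

By (K3), the functions increase pointwise down the table. If $\delta\le\delta'$, then (5) gives $\delta_0-\delta_3'\ge2$. If $\delta'\le\delta$, it gives $\delta_0'-\delta_3\ge2$. Either inequality saturates edge 0.

So both pairs come from the middle row, say $(A,B)$ and $(A',B')$, with different common labels $t\ne t'$. By (K3), a label in $A\cap B'$ or $A'\cap B$ would equal both $t$ and $t'$. These intersections are therefore empty. Adding the two inequalities (4), we see that edges 1 and 2 contribute at most 0, while edges 0 and 3 each contribute at most twice their load. Again edge 0 is saturated, a contradiction. ∎

## 5. The induction

**Theorem 7.** *Every Eulerian network has a half-integral optimal flow.*

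*Proof.* By degree reduction, it suffices to treat Eulerian networks with inner degrees at most 4. We use induction on the number of inner nodes. We may assume that there are no loops, that all inner degrees equal 4, and that every split decreases $\nu=\nu(G)$.

**Case 1: some optimal potential $\rho$ has a corner.** Apply induction to $G/\rho$, and then Proposition 5(a).

**Case 2: some optimal potential $\rho$ sends a node $x$ to an anticlique.** Take an optimal flow. Its paths through $x$ have total weight at most 2, and each crosses two of the three splits. So some split is crossed by weight at most $4/3$.

Divide $x$ accordingly into $x',x''$, and let $G_\lambda$ be the network in which these are joined by an edge of capacity $\lambda$. Then $\nu(G_{4/3})=\nu>\nu(G_0)$. Extend $\rho$ by placing both nodes at $\rho(x)$.

By Lemma 2, some $\tau$ comparable with $\rho$ has cost $c_0(\tau)<\nu$ in $G_0$. For any such $\tau$, the distance $D=d(\tau(x'),\tau(x''))$ is at most 2, and $c_0(\tau)+\frac43D\ge\nu$. By parity, $c_0(\tau)=\nu-2$ and $D=2$. In particular $x',x''$ are corners of $\tau$.

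Thus in $G_1$ no potential comparable with $\rho$ costs less than $\nu$. Hence $\nu(G_1)=\nu$, and $\tau$ is optimal in $G_1$. The network $G_1/\tau$ is Eulerian and has fewer inner nodes than $G$. Apply induction and Proposition 5(a), and contract $x'x''$.

**Case 3: the only optimal potential sends all inner nodes to $O$.** The terminal edges at any inner node lead to pairwise opposite labels. Otherwise we could move the node to an anticlique containing two of these labels without increasing the cost.

Suppose every inner node has at least three terminal edges. At each inner node, order these edges cyclically and send $\frac12$ through each consecutive pair. Together with the edges joining two terminals, this is an optimal flow.

Otherwise some inner node $x$ has two edges to inner nodes. Slightly decreasing the capacities of all edges between inner nodes leaves the optimal potential and its cost unchanged. By Lemma 2, some optimal flow saturates none of these edges. Its paths through $x$ are geodesics through $O$, so they have opposite end labels.

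Lemma 6 now gives a split network $G'$ with $\nu(G')=\nu-2$. Choose a minimal optimal potential $\rho$ of $G'$. Apply induction to $G'/\rho$, and then Proposition 5(b). We obtain an integral flow of value $2\nu-4$ in $2G$, with trails $P_1,P_2$ through $x$ whose end labels have incompatible meets $m_1,m_2$. In particular $P_1\ne P_2$. Switch these two trails at $x$.

- If $m_1,m_2$ are anticliques, they are disjoint. By (K3), one of the two switches gives two trails with opposite end labels. Their total value rises from 4 to 8.
- If one is a label and the other an anticlique not containing it, the value rises from 2 to at least 6, again by (K3).
- If they are distinct labels, the value rises from 0 to at least 4.

So $2G$ has an integral flow of value $2\nu$. ∎

## 6. Proof of Theorem 1

Let $G$ be Eulerian, let $\eta$ be its $S$-optimum, and let $\rho$ be an optimal potential, of cost $\nu$. Let $\Lambda$ be the lattice of all maps $\tau\le\rho$, where terminals may now move too. For $t\in T$ and $b\in\mathbb R^T$ put
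$$h_t(\tau)=2-r(\tau(t))=d(\ell(t),\tau(t)),\qquad c_b(\tau)=c(\tau)+\sum_{t\in T}b_th_t(\tau).$$
Each $h_t$ is modular, so $c_b$ is submodular and its minimizers form a sublattice. Write $b(T)=\sum_t b_t$, and define
$$\mathcal B=\{b\in\mathbb R^T:\ c_b(\tau)\ge\nu\text{ for all }\tau\in\Lambda\}.$$

For a multiflow $f$, simple or not, let $b^f_t$ be the weight of its paths ending at $t$. Then $b^f(T)=2|f|$. By the triangle inequality, $\min c_{b^f}$ is at least the value of $f$. In particular, $b^f\in\mathcal B$ whenever $f$ solves the $W$-problem.

**Step 1: some $b\in\mathcal B$ has $b(T)\le\nu-2\eta$.** Consider the vectors $b\ge0$ with $\min c_b\ge b(T)+2\eta$. They include $b^f$ for an $S$-optimal $f$ that uses only $S$-paths. They form a compact set, since $\min c_b\le c_b(\rho)=\nu$.

Choose one with $b(T)$ maximum, and let $\tau$ be the greatest minimizer of $c_b$. If $h_t(\tau)\ge1$ for some $t$, then $h_t\ge1$ on all minimizers, and we could increase $b_t$ slightly. So $\tau$ is a potential, and $\min c_b=c(\tau)\ge\nu$. Hence $b\in\mathcal B$ and $b(T)+2\eta\le\nu$.

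**Step 2: $b(T)$ is minimized over $\mathcal B$ at an integer vector.** Moving only $t$ to $O$ shows that $b_t$ is bounded below on $\mathcal B$. So the minimum is attained at a vertex $b$.

Call $\tau$ *tight* if $c_b(\tau)=\nu$. Take a maximal chain $\tau_0<\dots<\tau_n=\rho$ in the lattice of tight maps, and put
$$D_{it}=h_t(\tau_{i-1})-h_t(\tau_i).$$
This is a nonnegative integer matrix with column sums at most 2.

Its columns are independent. Indeed, if $D\lambda=0$, the modular function $g=\sum_t\lambda_th_t$ vanishes on the chain. For tight $\tau$, maximality of the chain gives $(\tau\wedge\tau_i)\vee\tau_{i-1}\in\{\tau_{i-1},\tau_i\}$, and hence
$$g(\tau\wedge\tau_i)-g(\tau\wedge\tau_{i-1})=g\bigl((\tau\wedge\tau_i)\vee\tau_{i-1}\bigr)-g(\tau_{i-1})=0.$$
So $g$ vanishes on all tight maps. Since $b$ is a vertex, $\lambda=0$.

We have $c(\tau)\equiv\sum_t\deg(t)h_t(\tau)\pmod2$, and $\nu$ is even. So the vector $u$ with $u_t=(b_t+\deg(t))/2$ has $Du$ integral. This forces $u$ to be half-integral. To see it, pass to a nonsingular square system. A row of sum 1 determines an integer variable, and we delete that row and column. When no such row remains, all row and column sums equal 2. The matrix is then the incidence matrix of disjoint odd cycles, with loops allowed, and its inverse is half-integral. Thus $b$ is integral.

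**Step 3: realize $b$.** Form a network $G_b$ by making every $t\in T$ inner and joining it to a new terminal by $|b_t|$ edges. Give the new terminal the label $\ell(t)$ if $b_t\ge0$, and an opposite label otherwise. Put $k=\sum_{b_t<0}|b_t|$.

In $G_b$, a potential $\tau\le\rho$ costs $c_b(\tau)+4k$, and a potential $\tau\ge\rho$ costs $c(\tau)+4k$. By Lemma 2, $\rho$ is optimal, with cost $\nu+4k$. The nodes of $T$ are corners, so $G_b/\rho$ is Eulerian. By Theorem 7 and Proposition 5(a), $G_b$ has a half-integral optimal flow.

The $k$ new edges of length 4 are saturated, and no geodesic uses two of them. Delete the paths using these edges. They have total value $4k$, and they use total capacity $k$ on the other $b(T)+k$ new edges. What remains gives a half-integral multiflow $f$ in $G$ of value $\nu$ with $2|f|\le b(T)$.

So $f$ solves the $W$-problem, and it has least size by the choice of $b$. Paths whose end-pair is outside $S$ have value at most 2. By Step 1,
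$$\nu\le2|f|+2f[S]\le\nu-2\eta+2f[S].$$
Hence $f[S]\ge\eta$, and $f$ solves the $S$-problem.

For simple multiflows, apply the same argument after replacing each terminal by copies of degree 1 with the same label. For a graph without the degree assumption, apply the result to $2G$ and halve the weights. ∎

## References

1. A. W. M. Dress, Trees, tight extensions of metric spaces, and the cohomological dimension of certain groups, *Adv. Math.* 53 (1984), 321–402.
2. D. Gijswijt and G. Pap, An algorithm for weighted fractional matroid matching, *J. Combin. Theory Ser. B* 103 (2013); arXiv:0806.1818.
3. H. Hirai, Bounded fractionality of the multiflow feasibility problem for demand graph $K_3+K_3$ and related maximization problems, *J. Combin. Theory Ser. B* 102 (2012); RIMS Preprint 1645 (2008).
4. H. Hirai, The maximum multiflow problems with bounded fractionality, *Math. Oper. Res.* 39 (2014), 60–104.
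5. A. V. Karzanov, Polyhedra related to undirected multicommodity flows, *Linear Algebra Appl.* 114/115 (1989), 293–328.
6. A. V. Karzanov, Minimum 0-extensions of graph metrics, *European J. Combin.* 19 (1998), 71–101.
7. A. V. Karzanov and M. V. Lomonosov, Flow systems in undirected networks, in *Mathematical Programming*, Institute for System Studies, Moscow, 1978 (in Russian).
8. J. H. Vande Vate, Fractional matroid matchings, *J. Combin. Theory Ser. B* 55 (1992), 133–145.
9. N. Vanetik, Path packing and a related optimization problem, *J. Comb. Optim.* 17 (2009); doi:10.1007/s10878-007-9107-z.
10. N. Vanetik, On fractionality of the path packing problem, arXiv:0809.3565 (2008).
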